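\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\en}{\mathrm{E}_0}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vac}{\mathbf{1}}

\title[Cocycle conjugacy over convex cones]{The complexity of cocycle conjugacy over closed convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over every cone of dimension at least two, cocycle conjugacy of $\en$-semigroups is Borel bireducible with the complete orbit equivalence relation. This complexity is already attained by pure type I semigroups whose restriction to each ray is a CCR flow. The examples are indexed by unitary operators on a tensor product of two Hilbert spaces, and we classify them up to cocycle conjugacy. It also follows that the unitary group induces a complete orbit equivalence relation.
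\end{abstract}

\maketitle

\section{Introduction}

An $\en$-semigroup is of type I if its units generate its product system. With one parameter these semigroups are well understood. Arveson showed that a single number, the index, classifies them up to cocycle conjugacy (see \cite{Arv}).

Arjunan, Srinivasan and Sundar \cite{ASS} replaced the half line by a closed convex cone $P\subset\bbr^d$. They found uncountably many mutually non-cocycle-conjugate CCR flows over $\bbr_+^2$, and took this as a sign that even the elementary semigroups would be hard to classify. Their result has since been extended considerably. Sundar \cite{Sun} proved that the CCR flow of a pure isometric representation determines the representation up to unitary equivalence. Srinivasan \cite{Sri} gave a short proof, and the CAR analogue is treated in \cite{Sri} and \cite{NS}. Sarkar and Sundar constructed uncountably many type I CCR flows of index one \cite{SS1}, and a continuum of prime CCR flows of each index \cite{SS2}.

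All these families are classified by isometric representations. Unitary equivalence of representations is a Borel relation \cite{HT}, so such families can exhibit only a limited degree of complexity.

Here we determine the complexity exactly. Call an equivalence relation \emph{complete} if it is Borel reducible to the orbit relation of a Polish group action, and every such orbit relation is Borel reducible to it. Isomorphism of separable $C^*$-algebras \cite{Sab} and homeomorphism of compact metric spaces \cite{Zie} are examples. Our main result, Theorem \ref{main}, is the following.

\medskip
\noindent\emph{For every cone of dimension $d\geq2$, cocycle conjugacy of $\en$-semigroups is complete. The lower bound is attained by pure type I semigroups which, on every ray, are conjugate to the CCR flow of infinite rank.}
\medskip

In particular cocycle conjugacy is not Borel, and isometric representations cannot serve as complete invariants, even in type I. A classification of the type I semigroups over $\bbr_+^2$ would classify all $\en$-semigroups over all cones, including the one-parameter semigroups of types II and III. For $d=1$ we prove only the upper bound, and the exact complexity remains undetermined.

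Our examples are obtained by exponentiating product systems over $\bbn_0^2$. This construction is due to Shalit and Skeide \cite[Section 6]{ShSk}, and the description of the discrete systems by one unitary is standard (see \cite{Sol}). The first new step is to classify the resulting semigroups. The second is to encode a separable Banach space by a measure class on $\bbr^\bbn$, taken up to permutations of the coordinates. For this we prove a measure theoretic version of the Lindenstrauss--Rosenthal theorem on quotient maps of $\ell^1$ \cite{LR}.

The second step also shows that the unitary group induces a complete orbit equivalence relation, a fact which we have not found in the literature. Gao and Pestov \cite{GP}, working on a question of Kechris, used $\ell^1$ to reduce actions of \emph{abelian} Polish groups to actions of the unitary group. Ding, Li and Peng \cite{DLP} recently showed that another non-universal Polish group induces a complete relation.

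The sections are arranged as follows. Section 2 contains the definitions and the results we quote, and Section 3 proves the upper bound. We construct the examples in Section 4, compute their units in Section 5, and classify them in Section 6. Section 7 deals with Banach spaces and measure classes. The main theorem and its consequences are in Section 8.

\section{Preliminaries}

By a cone we mean a closed convex cone $P\subset\bbr^d$, $d\geq1$, which spans $\bbr^d$ and contains no line. Hilbert spaces are complex and separable, with inner products linear in the second variable. The space $H$ is infinite dimensional, and its unitary group $\clu(H)$ carries the strong topology.

\begin{dfn}
An \emph{$\en$-semigroup} over $P$ is a semigroup $\alpha=\{\alpha_x\}_{x\in P}$ of unital normal $*$-endomorphisms of $B(H)$ such that $\alpha_0=\mathrm{id}$ and $x\mapsto\alpha_x(A)$ is strongly continuous for each $A$. It is \emph{pure} if $\bigcap_{t\geq0}\alpha_{ta}(B(H))=\bbc$ for every interior point $a$ of $P$.

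An \emph{$\alpha$-cocycle} is a continuous map $U:P\to\clu(H)$ with $U_{x+y}=U_x\alpha_x(U_y)$. The semigroup $\{\Ad U_x\circ\alpha_x\}$ is then a \emph{cocycle perturbation} of $\alpha$. Two semigroups are \emph{conjugate} if a unitary carries one to the other. They are \emph{cocycle conjugate} if one is conjugate to a cocycle perturbation of the other.
\end{dfn}

Weak continuity gives the same class of semigroups \cite[Section 2]{ASS}. The \emph{product system} of $\alpha$ consists of the Hilbert spaces
\[
\{S\in B(H):\alpha_x(A)S=SA\ \text{ for all }A\in B(H)\},\qquad x\in P,
\]
with inner product $S^*S'$ and the operator product. A \emph{unit} is a strongly continuous section $w$ with $w_0=1$ and $w_xw_y=w_{x+y}$. The semigroup is of \emph{type I} if products of values of units are total in each fibre. The maps $S\mapsto U_xS$ and $S\mapsto USU^*$ show that a cocycle conjugacy gives a multiplicative family of unitaries between the fibres. This family maps units bijectively to units.

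For $s\in[0,\infty]$, let $C_s$ be the set of finite subsets of $[0,s)$. We give the $n$-point sets the Lebesgue measure of the ordered simplex, and the empty set mass one. The symmetric Fock space $\Gamma_s(k)=\Gamma(L^2([0,s),k))$ is the space of square integrable functions on $C_s$ whose value at $\sigma$ lies in $k^{\otimes|\sigma|}$. The exponential vectors are $e(f)(\sigma)=\bigotimes_{p\in\sigma}f(p)$, with the factors in increasing order of $p$. The Weyl unitary $W(f)$ sends $e(g)$ to a nonzero multiple of $e(f+g)$.

The formula $(\xi\eta)(\sigma\cup(s+\sigma'))=\xi(\sigma)\otimes\eta(\sigma')$ identifies $\Gamma_s(k)\otimes\Gamma_t(k)$ with $\Gamma_{s+t}(k)$. The one-parameter CCR flow of rank $\dim k$ lets $A\in B(\Gamma_\infty(k))$ act on the second factor of $\Gamma_s(k)\otimes\Gamma_\infty(k)$. It is pure, and its product system is $\{\Gamma_s(k)\}$. For $c\in k$, the family $W(1_{[0,s)}\otimes c)$ is multiplicative on this system.

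\begin{thm}[{\cite[Theorem 2.6.4]{Arv}}]\label{arveson}
The units of this CCR flow are the sections $e^{\lambda s}e(1_{[0,s)}\otimes h)$, where $\lambda\in\bbc$ and $h\in k$.
\end{thm}

We next make the set $\cle(P)$ of $\en$-semigroups on $B(H)$ into a Polish space. Fix an orthonormal basis of $H$, with matrix units $e_{ij}$. Let $\End$ be the set of unital normal $*$-endomorphisms $\rho$ of $B(H)$, with the topology of strong convergence of each $\rho(e_{ij})$. The matrix unit relations are closed conditions and $\sum_i\rho(e_{ii})=1$ is a $G_\delta$ condition. Hence $\End$ is Polish.

\begin{lmma}\label{joint}
If $\rho_n\to\rho$ in $\End$, and $A_n\to A$ strongly with $\|A_n\|\leq1$, then $\rho_n(A_n)\to\rho(A)$ strongly.
\end{lmma}

\noindent\textit{Proof.} Let $p_N=\sum_{i\leq N}e_{ii}$. The operators $A_np_N$ converge in norm to the compact operator $Ap_N$, so $\rho_n(A_np_N)\to\rho(Ap_N)$ strongly. Also $\|\rho_n(1-p_N)\xi\|\to\|\rho(1-p_N)\xi\|$ for each $\xi$, and this limit is small for large $N$. \hfill$\Box$

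\medskip
Thus composition in $\End$ is continuous, and $\cle(P)$ is a closed subset of the Polish space $C(P,\End)$ with the compact-open topology. Conjugacy is the orbit relation of a continuous action of $\clu(H)$ on $\cle(P)$.

A \emph{Borel reduction} of an equivalence relation $\mathcal R$ to another one $\mathcal S$ is a Borel map $f$ with $x\mathcal Ry\iff f(x)\mathcal Sf(y)$. An \emph{orbit relation} is the orbit equivalence relation of a Borel action of a Polish group on a standard Borel space. We refer to \cite{Gao} for background. Separable real Banach spaces are coded as closed subspaces of $C[0,1]$, with the Effros Borel structure.

\begin{thm}[Melleray \cite{Mel}]\label{melleray}
Every orbit relation is Borel reducible to linear isometry of separable real Banach spaces.
\end{thm}

\section{An upper bound}

For a Polish space $Y$, let $L^0(P,Y)$ be the Polish space of measurable maps $P\to Y$ modulo Lebesgue null sets, with local convergence in measure. The group action below is the exterior equivalence familiar from twisted actions (see \cite{PR}).

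\begin{ppsn}\label{upper}
For every cone $P$, cocycle conjugacy on $\cle(P)$ is Borel reducible to an orbit relation.
\end{ppsn}

\noindent\textit{Proof.} For $U\in\clu(H)$, the family $U\alpha_x(U^*)$ is an $\alpha$-cocycle which perturbs $\alpha$ to its conjugate by $U$. So two elements of $\cle(P)$ are cocycle conjugate exactly when one is a cocycle perturbation of the other.

Let the Polish group $G=L^0(P,\clu(H))$ act on $L^0(P,\End)\times L^0(P\times P,\clu(H))$ by $g\cdot(\rho,u)=(\rho',u')$, where
\[
\rho'_x=\Ad g_x\circ\rho_x,\qquad u'(x,y)=g_x\,\rho_x(g_y)\,u(x,y)\,g_{x+y}^*.
\]
Direct substitution shows that this is an action. It is continuous, by Lemma \ref{joint} and passage to almost everywhere convergent subsequences. We claim that the continuous map $\alpha\mapsto(\alpha,1)$ is a reduction.

If $\beta$ is the perturbation of $\alpha$ by a cocycle $U$, then $U\cdot(\alpha,1)=(\beta,1)$. Conversely, suppose that $g\cdot(\alpha,1)=(\beta,1)$. Then
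\begin{equation}\label{ae}
\beta_x=\Ad g_x\circ\alpha_x,\qquad g_{x+y}=g_x\alpha_x(g_y)
\end{equation}
almost everywhere. For \emph{every} $x\in P$, define $f_x\in G$ by $f_x(y)=g_{x+y}\alpha_x(g_y^*)$. Translation is continuous in measure, and $x\mapsto\alpha_x(g_y^*)$ is continuous for each $y$. Hence $x\mapsto f_x$ is continuous.

By \eqref{ae}, $f_x$ is the constant function $g_x$ for almost every $x$, and so for a dense set of $x$. The constants form a closed copy of $\clu(H)$ in $G$. Therefore each $f_x$ is a constant $U_x$, the map $x\mapsto U_x$ is continuous, and $U=g$ almost everywhere. Now \eqref{ae} holds for $U$ almost everywhere, and hence everywhere by Lemma \ref{joint}. \hfill$\Box$

\section{Examples}

From now on $d\geq2$. The dual cone of $P$ has nonempty interior. We may therefore fix linearly independent linear functionals $\phi_1,\phi_2$ which are strictly positive on $P\setminus\{0\}$.

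Let $k_1,k_2$ be nonzero Hilbert spaces, and let $R\in\clu(k_1\otimes k_2)$. Put $F(m,n)=k_1^{\otimes m}\otimes k_2^{\otimes n}$. Consider a tensor product of $m$ copies of $k_1$ and $n$ copies of $k_2$, in any order. Wherever $k_2$ stands immediately to the left of $k_1$, we may apply the unitary
\[
h_2\otimes h_1\mapsto R(h_1\otimes h_2)
\]
to these two factors. Repeating such moves gives a unitary onto $F(m,n)$, which we call the \emph{reordering map}. Two moves available at the same time involve disjoint pairs of factors, so they commute. By induction on the number of moves, the reordering map does not depend on their order.

Concatenation followed by reordering is therefore an associative product, and it identifies $F(m,n)\otimes F(m',n')$ with $F(m+m',n+n')$. For $h_i\in k_i$ we have
\[
h_1h_2=h_1\otimes h_2,\qquad h_2h_1=R(h_1\otimes h_2).
\]

For $s,t\in[0,\infty]$, let $K(s,t)=\Gamma_s(k_1)\otimes\Gamma_t(k_2)$. Its elements are functions on $C_s\times C_t$ whose value at $(\sigma,\tau)$ lies in $F(|\sigma|,|\tau|)$. For finite $s,t$, and for $\xi\in K(s,t)$ and $\eta\in K(s',t')$, define
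\[
(\xi\eta)\bigl(\sigma\cup(s+\sigma'),\,\tau\cup(t+\tau')\bigr)=\xi(\sigma,\tau)\,\eta(\sigma',\tau').
\]
This product is associative. The map $(\sigma,\sigma')\mapsto\sigma\cup(s+\sigma')$ is a measure preserving bijection of $C_s\times C_{s'}$ onto $C_{s+s'}$. So the product identifies $K(s,t)\otimes K(s',t')$ unitarily with $K(s+s',t+t')$.

Set $H=K(\infty,\infty)$ and $E(x)=K(\phi_1(x),\phi_2(x))$. These Hilbert spaces do not depend on $R$. For $A\in B(H)$, define
\[
\alpha^R_x(A)(\xi\eta)=\xi\,(A\eta),\qquad \xi\in E(x),\ \eta\in H.
\]

\begin{ppsn}\label{exists}
The family $\alpha^R$ is an $\en$-semigroup with product system $\{E(x)\}$, acting on $H$ by left multiplication. The map $R\mapsto\alpha^R$ is continuous.
\end{ppsn}

\noindent\textit{Proof.} Under the identification $H=E(x)\otimes H$ we have $\alpha_x^R(A)=1\otimes A$. This gives the intertwiners, and associativity gives the semigroup law.

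Regard $E(x)$ as a subspace of $H$. Its projection $Q_x$ is strongly continuous in $x$. Define a coisometry $M_{R,x}:H\otimes H\to H$ by $\xi\otimes\eta\mapsto(Q_x\xi)\eta$. Suppose that each of $\xi,\eta$ is a scalar function times a fixed vector in some $F(m,n)$. Then $(Q_x\xi)\eta$ is continuous in $(R,x)$, because translation is continuous in $L^2$ and reordering is strongly continuous in $R$. Such vectors are total, so $M_{R,x}$ is strongly continuous. Its adjoint is a weakly continuous family of isometries, and so is also strongly continuous. Hence $\alpha_x^R(A)=M_{R,x}(1\otimes A)M_{R,x}^*$ is strongly continuous in $(R,x)$. \hfill$\Box$

\begin{ppsn}\label{ray}
For $a\in P\setminus\{0\}$, the semigroup $\{\alpha^R_{ta}\}_{t\geq0}$ is conjugate to the CCR flow of rank $\dim k_1+\dim k_2$. In particular $\alpha^R$ is pure.
\end{ppsn}

\noindent\textit{Proof.} Let $t\in(0,\infty]$ and $\xi\in\Gamma_t(k_1\oplus k_2)$. Expand the tensor powers of $k_1\oplus k_2$. Then $\xi$ becomes a function of a pair $(\sigma,\tau)$ of disjoint sets in $C_t$. Its value $\xi(\sigma,\tau)$ has a factor in $k_1$ for each point of $\sigma$ and a factor in $k_2$ for each point of $\tau$, arranged in the order of the points. Almost all pairs in $C_t\times C_t$ are disjoint.

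Define $(Y_t\xi)(\phi_1(a)\sigma,\phi_2(a)\tau)$ to be the reordering of $\xi(\sigma,\tau)$, multiplied by
\[
\phi_1(a)^{-|\sigma|/2}\phi_2(a)^{-|\tau|/2}.
\]
Then $Y_t$ is a unitary onto $K(t\phi_1(a),t\phi_2(a))$. By associativity, $Y_{s+t}(\xi\eta)=(Y_s\xi)(Y_t\eta)$. So $Y_\infty$ is the required conjugacy. \hfill$\Box$

\section{Units}

For $h=(h_1,h_2)\in k_1\oplus k_2$, put
\[
w^h_x=e(1_{[0,\phi_1(x))}\otimes h_1)\otimes e(1_{[0,\phi_2(x))}\otimes h_2)\in E(x).
\]
Thus $w_x^h(\sigma,\tau)=h_1^{|\sigma|}h_2^{|\tau|}$, and
\begin{equation}\label{cov}
\langle w^g_x|w^h_x\rangle=\exp\bigl(\phi_1(x)\langle g_1|h_1\rangle+\phi_2(x)\langle g_2|h_2\rangle\bigr).
\end{equation}
We write $\vac$ for the vacuum $w^0_x$. Let
\[
Z_R=\{h\in k_1\oplus k_2: R(h_1\otimes h_2)=h_1\otimes h_2\}.
\]
This is the set of $h$ with $h_1h_2=h_2h_1$. It contains $k_1\oplus0$ and $0\oplus k_2$.

\begin{ppsn}\label{units}
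The units of $\alpha^R$ are the sections $\chi(x)w_x^h$, where $h\in Z_R$ and $\chi:P\to\bbc\setminus\{0\}$ is a continuous homomorphism. The unit determines $\chi$ and $h$.
\end{ppsn}

\noindent\textit{Proof.} If $h\in Z_R$, then $w^h$ is multiplicative. Locally in $x$ we have $w^h_x=Q_xw_y^h$ for a fixed $y$, so left multiplication by $w_x^h$ is strongly continuous. The values on configurations with at most one point determine $\chi$ and $h$.

Conversely, let $w$ be a unit and let $a\in P\setminus\{0\}$. By Proposition \ref{ray} and Theorem \ref{arveson}, there are $\chi(a)\neq0$ and $h(a)\in k_1\oplus k_2$ with the following property. The vector $w_a(\sigma,\tau)$ is $\chi(a)$ times a product of $|\sigma|$ copies of $h_1(a)$ and $|\tau|$ copies of $h_2(a)$. The factors are arranged in the order of the numbers $p/\phi_1(a)$, $p\in\sigma$, and $q/\phi_2(a)$, $q\in\tau$.

The function $\chi(a)=w_a(\emptyset,\emptyset)$ is continuous and multiplicative, so we may divide by it. Then $w_{a+b}=w_aw_b$ agrees with $w_a$ on $C_{\phi_1(a)}\times C_{\phi_2(a)}$. One-point configurations give $h(a+b)=h(a)$, and by symmetry $h(a+b)=h(b)$. So $h$ is constant.

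At $(\{p\},\{q\})$, the value of $w_a$ is $h_1h_2$ if $p/q<\phi_1(a)/\phi_2(a)$, and is $h_2h_1$ otherwise. Since $\phi_1,\phi_2$ are independent, we can choose $a,b$ so that $\phi_1/\phi_2$ takes different values at $a$ and $a+b$. Comparing $w_a$ and $w_{a+b}$ for $p/q$ between these two values gives $h_1h_2=h_2h_1$. Hence $h\in Z_R$ and $w=w^h$. \hfill$\Box$

\medskip
For $h\in k_i$, regarded as an element of $Z_R$, let
\[
b_i(x,h)=\frac{d}{dr}\Big|_{r=0}w_x^{rh}.
\]
This is the one-particle vector $1_{[0,\phi_i(x))}\otimes h$.

\begin{cor}\label{typeI}
The semigroup $\alpha^R$ is of type I.
\end{cor}

\noindent\textit{Proof.} Fix $a\in P\setminus\{0\}$. The closed span of products of units in $E(a)$ contains all products, of total parameter $a$, of vacua and vectors $b_i(ta,h)$. Under $Y_1^{-1}$ these give, up to scalars, all functions
\[
1_{I_1\times\cdots\times I_n}\otimes g_1\otimes\cdots\otimes g_n,
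\]
where $I_1<\cdots<I_n$ are subintervals of $[0,1)$ and each $g_j$ lies in $k_1$ or $k_2$. These functions are total in $\Gamma_1(k_1\oplus k_2)$. \hfill$\Box$

\section{Cocycle conjugacy and conjugacy}

\begin{thm}\label{classify}
Let $R\in\clu(k_1\otimes k_2)$ and $R'\in\clu(k_1'\otimes k_2')$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are unitaries $u_i:k_i\to k_i'$ with $(u_1\otimes u_2)R=R'(u_1\otimes u_2)$.
\item[(ii)] $\alpha^R$ and $\alpha^{R'}$ are conjugate.
\item[(iii)] $\alpha^R$ and $\alpha^{R'}$ are cocycle conjugate.
\end{enumerate}
\end{thm}

\noindent\textit{Proof.} Under (i), the maps $u_1^{\otimes m}\otimes u_2^{\otimes n}$ intertwine the reordering maps. Applying them pointwise gives (ii), and (ii) implies (iii).

Assume (iii), and let $\theta_x:E(x)\to E'(x)$ be the resulting multiplicative unitaries. By Proposition \ref{units}, there is a bijection $\psi:Z_R\to Z_{R'}$ such that $\theta_xw_x^h$ is a multiple of $w_x^{\psi(h)}$ for all $x$.

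\smallskip
\emph{Step 1: the form of $\psi$.} By \eqref{cov},
\[
\frac{|\langle w_x^g|w_x^h\rangle|^2}{\|w_x^g\|^2\|w_x^h\|^2}
=\exp\bigl(-\phi_1(x)\|g_1-h_1\|^2-\phi_2(x)\|g_2-h_2\|^2\bigr).
\]
Since $\phi_1,\phi_2$ are independent, $\psi$ preserves $\|g_1-h_1\|$ and $\|g_2-h_2\|$ separately. Hence $\psi(h)=(\psi_1(h_1),\psi_2(h_2))$ for distance preserving maps $\psi_i:k_i\to k_i'$. These maps are onto, because $Z_{R'}$ projects onto each $k_i'$.

Put $c_i=\psi_i(0)$. The points $(c_1,\psi_2(h_2))$ and $(\psi_1(h_1),c_2)$ lie in $Z_{R'}$ for all $h_1,h_2$. So
\begin{equation}\label{central}
R'\text{ is the identity on }c_1\otimes k_2'\text{ and on }k_1'\otimes c_2.
\end{equation}

\emph{Step 2: fixing the vacuum.} We claim that the unitaries
\[
W_x=W(1_{[0,\phi_1(x))}\otimes c_1)\otimes W(1_{[0,\phi_2(x))}\otimes c_2)
\]
are multiplicative on $E'$. Write $k_1'=N\oplus N^\perp$ with $N=\bbc c_1$. By \eqref{central}, $R'$ leaves $N^\perp\otimes k_2'$ invariant, and a factor from $N$ passes a factor from $k_2'$ without changing either. So reordering acts trivially on the factors from $N$, and its action on the other factors does not depend on where these are placed.

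Now use $\Gamma_s(k_1')=\Gamma_s(N)\otimes\Gamma_s(N^\perp)$. We see that $E'$ is the tensor product of the system $\{\Gamma_{\phi_1(x)}(N)\}$ and the system built from the restriction of $R'$ to $N^\perp\otimes k_2'$. The first Weyl operator acts only on the first of these, where it is multiplicative. The same argument applies to $c_2$, and the claim follows.

The multiplicative unitaries $W_x^*\theta_x$ send $\vac$ to $\lambda(x)\vac$, where $\lambda$ is multiplicative and $|\lambda|=1$. Replace $\theta_x$ by $\overline{\lambda(x)}W_x^*\theta_x$, and put $u_i(h)=\psi_i(h)-c_i$. Then $\theta_x\vac=\vac$, and $\theta_xw_x^h$ is a multiple of $w_x^{(u_1h_1,u_2h_2)}$ for $h\in Z_R$. Taking the inner product with $\vac$ shows that the multiple is $1$. By \eqref{cov}, the surjective maps $u_i$ preserve inner products, so they are unitary operators. Differentiation gives
\begin{equation}\label{one}
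\theta_xb_i(x,h)=b_i(x,u_ih).
\end{equation}

\emph{Step 3: recovering $R$.} Since $P-P=\bbr^d$, we can choose $x,y\in P$ with $\phi_1(x-y)=1$ and $\phi_2(x-y)=-1$. Let $g_i,h_i\in k_i$. The vectors $b_1(x,g_1)b_2(y,g_2)$ and $b_2(y,h_2)b_1(x,h_1)$ are supported on configurations $(\{p\},\{q\})$. The first equals $g_1\otimes g_2$ on the rectangle
\[
[0,\phi_1(x))\times[\phi_2(x),\phi_2(x+y)),
\]
and the second equals $R(h_1\otimes h_2)$ on the rectangle
\[
[\phi_1(y),\phi_1(x+y))\times[0,\phi_2(y)).
\]
Both vanish elsewhere. The rectangles meet in a unit square, so
\[
\bigl\langle b_1(x,g_1)b_2(y,g_2)\,\big|\,b_2(y,h_2)b_1(x,h_1)\bigr\rangle=\langle g_1\otimes g_2|R(h_1\otimes h_2)\rangle.
\]
The same formula holds in $E'$ with $R'$. Applying $\theta_{x+y}$ and \eqref{one} gives (i). \hfill$\Box$

\begin{xmpl}
Take $k_1=k_2=\bbc$ and $R\in\mathbb T$. We get a circle of mutually non-cocycle-conjugate type I semigroups over $P$, each of which is the CCR flow of rank two on every ray. The value $R=1$ gives a CCR flow over $P$.
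\end{xmpl}

\section{Banach spaces and measure classes}

In this section Banach spaces and random variables are real. We write $\mu\sim\nu$ when two measures have the same null sets.

Let $\gamma$ be the product of standard Cauchy distributions on $\bbr^\bbn$, with coordinates $z_n$. Let $\kappa$ be the product of standard normal distributions, with coordinates $\zeta_m$. Put $\mathbb P=\gamma\times\kappa$.

Denote the standard basis of $\ell^1$ by $(\delta_n)$. For finitely supported $a$, the variable $Ja=\sum_n a(n)z_n$ has the law of $\|a\|_1z_1$, by stability of the Cauchy distribution. So $J$ extends to an injective linear map $\ell^1\to L^0(\gamma)$ with the same property. In particular, $(Ja_j)$ converges in measure if and only if $(a_j)$ converges in $\ell^1$.

\begin{lmma}\label{shift}
\begin{enumerate}
\item[(i)] Translation by a vector of $\ell^2$ preserves the classes of $\gamma$ and $\kappa$.
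\item[(ii)] If $c_n\in\ell^1$ and $\sum_n\|c_n\|_1<\infty$, then $(Jc_n)_n\in\ell^2$ almost surely.
\end{enumerate}
\end{lmma}

\noindent\textit{Proof.} The Cauchy and normal densities $p$ are positive and satisfy $(\sqrt p)'\in L^2$. Hence $\|\sqrt{p(\cdot-t)}-\sqrt p\|_2\leq C|t|$. By Kakutani's theorem \cite{Kak}, two products of equivalent factors are equivalent when these distances are square summable. This proves (i).

For $t>0$,
\[
\mathbb E\min(1,t^2z_1^2)\leq\frac2\pi\Bigl(\int_0^{1/t}t^2\,dz+\int_{1/t}^\infty z^{-2}\,dz\Bigr)=\frac{4t}{\pi}.
\]
So $\sum_n\min(1,|Jc_n|^2)$ has finite expectation, which proves (ii). \hfill$\Box$

\medskip
Call a sequence in a metric space \emph{recurrent} if each of its tails is dense. The next observation is familiar from the proof of the Weyl--von Neumann theorem.

\begin{lmma}\label{match}
If $(x_n)$ and $(x_n')$ are recurrent in the same metric space, then there is a permutation $\pi$ with $\sum_n\mathrm{dist}(x_n,x'_{\pi(n)})<\infty$.
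\end{lmma}

\noindent\textit{Proof.} At step $j$, take the first unmatched index of one sequence, alternating between the two sequences. Match it to an unmatched index of the other sequence whose term is within distance $2^{-j}$. \hfill$\Box$

\begin{dfn}
A \emph{presentation} of a separable Banach space $X$ is a sequence $(x_n)$ whose even and odd subsequences are both recurrent in the closed unit ball of $X$. Its \emph{quotient map} $q:\ell^1\to X$ is given by $q\delta_n=x_n$.
\end{dfn}

By successive approximation, every $x\in X$ equals $qc$ for some $c$ supported on the even integers with $\|c\|_1\leq2\|x\|$. The same holds for the odd integers.

\begin{ppsn}\label{lift}
Let $q,q'$ be the quotient maps of two presentations $(x_n),(x_n')$ of $X$. There is a bounded invertible operator $T$ on $\ell^1$ such that
\begin{enumerate}
\item[(i)] $q'T=q$, and
\item[(ii)] for every sequence $(a_m)$ in $\ell^1$, the laws of $(JTa_m)_m$ and $(Ja_m)_m$ on $\bbr^\bbn$ are equivalent.
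\end{enumerate}
\end{ppsn}

\noindent\textit{Proof.} Operators satisfying (ii) are closed under composition. We can pass through the presentation whose even terms are those of $(x_n)$ and whose odd terms are those of $(x_n')$. So it suffices to treat presentations which agree on one parity. By symmetry, assume that $x_n=x_n'$ for even $n$.

Lemma \ref{match} gives a permutation $\pi$ of the odd integers with
\[
\sum_{n\text{ odd}}\|x_n-x'_{\pi(n)}\|<\infty.
\]
For odd $n$, choose $c_n\in\ell^1$ supported on the even integers, such that $q'c_n=x_n-x'_{\pi(n)}$ and $\sum\|c_n\|_1<\infty$. Define
\[
T\delta_n=\delta_n\quad(n\text{ even}),\qquad T\delta_n=\delta_{\pi(n)}+c_n\quad(n\text{ odd}).
\]
Then $T$ is bounded and $q'T=q$. It has a bounded inverse, which fixes the even basis vectors and sends $\delta_{\pi(n)}$ to $\delta_n-c_n$.

Consider the measurable map $\Phi=(JT\delta_n)_n$ of $\bbr^\bbn$ to itself. It fixes the even coordinates. It permutes the odd coordinates and then translates them by $(Jc_n)$. This vector depends only on the even coordinates, and almost surely lies in $\ell^2$. Lemma \ref{shift} and Fubini's theorem give $\Phi_*\gamma\sim\gamma$.

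Hence composition with $\Phi$ is well defined and continuous on $L^0(\gamma)$. The identity $(Ja)\circ\Phi=JTa$ holds for finitely supported $a$, and so for all $a\in\ell^1$. The two laws in (ii) are therefore the images of $\Phi_*\gamma$ and $\gamma$ under the same map $(Ja_m)_m$. \hfill$\Box$

\medskip
Given $X$, choose a presentation, and then a recurrent sequence $(a_m)$ in the closed convex set
\[
D=\{a\in\ell^1:\|qa\|\leq1\}.
\]
Define random variables on $(\bbr^\bbn\times\bbr^\bbn,\mathbb P)$ by
\begin{equation}\label{y}
y_m=Ja_m+\zeta_m.
\end{equation}

\begin{lmma}\label{average}
The limits in measure of averages $|I_j|^{-1}\sum_{m\in I_j}y_m$, over finite sets $I_j$ with $|I_j|\to\infty$, are exactly the elements of $J(D)$. The variables $y_m$ generate the $\sigma$-algebra of $\mathbb P$, modulo null sets.
\end{lmma}

\noindent\textit{Proof.} The averages of the $\zeta_m$ tend to zero in $L^2$. So the averages of the $y_m$ converge exactly when those of the $a_m$ converge in $\ell^1$. The limit is then $Ja$ with $a\in D$, since $D$ is closed and convex. Every $a\in D$ arises, by averaging a subsequence of $(a_m)$ which tends to $a$.

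As $\delta_n\in D$, each $z_n=J\delta_n$ is measurable with respect to $(y_m)$. Then so is each $\zeta_m=y_m-Ja_m$. \hfill$\Box$

\begin{thm}\label{measure}
Let $(y_m)$ and $(y_m')$ be obtained from $X$ and $X'$ by \eqref{y}, with any choices. Then $X$ and $X'$ are linearly isometric if and only if the laws of $(y_m)_m$ and $(y'_{\pi(m)})_m$ are equivalent for some permutation $\pi$.
\end{thm}

\noindent\textit{Proof.} Suppose that the spaces are isometric. We may assume that $X=X'$, with two presentations. Take $T$ as in Proposition \ref{lift}. Then $TD=D'$, so $(Ta_m)$ is recurrent in $D'$. By Lemma \ref{match}, there is a permutation $\pi$ with $\sum_m\|Ta_m-a'_{\pi(m)}\|_1<\infty$. We obtain
\[
\mathrm{law}(Ja_m+\zeta_m)_m\ \sim\ \mathrm{law}(JTa_m+\zeta_m)_m\ \sim\ \mathrm{law}(Ja'_{\pi(m)}+\zeta_m)_m.
\]
The first equivalence follows from Proposition \ref{lift}(ii) by convolution with $\kappa$. For the second, condition on $z$. The two conditional laws are translates of $\kappa$ by vectors whose difference is almost surely in $\ell^2$, and Lemma \ref{shift} applies. Since $\kappa$ is permutation invariant, the last law is that of $(y'_{\pi(m)})_m$.

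Conversely, suppose that the laws $\mu$ of $(y_m)$ and $\mu'$ of $(y'_{\pi(m)})$ are equivalent. Then $L^0(\mu)=L^0(\mu')$ as topological vector spaces. Let $B$ be the set of limits in this space of averages of coordinate functions over finite sets of size tending to infinity. By Lemma \ref{average}, composition with $(y_m)$ carries $B$ onto $J(D)$, and composition with $(y'_{\pi(m)})$ carries $B$ onto $J(D')$. Both composition maps are linear and injective.

The sets $D$ and $D'$ span $\ell^1$. We therefore get a linear bijection of $\ell^1$ which maps $D$ onto $D'$. It intertwines their Minkowski functionals $\|q\,\cdot\|$ and $\|q'\cdot\|$. Since $q$ and $q'$ are onto, it induces a linear isometry of $X$ onto $X'$. \hfill$\Box$

\section{Completeness of cocycle conjugacy}

The choices in Section 7 can be made in a Borel way. The Kuratowski--Ryll-Nardzewski theorem gives Borel maps $X\mapsto s_j(X)$ whose values are dense in $X$. Listing each $s_j/\max(1,\|s_j\|)$ infinitely often in each parity gives a presentation. Next, let $(r_m)$ list each finitely supported rational vector of $\ell^1$ infinitely often, and put
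\[
a_m=r_m/\max(1,\|qr_m\|).
\]
This sequence is recurrent in $D$, since it is the image of $(r_m)$ under a continuous retraction of $\ell^1$ onto $D$.

Take the complex Hilbert spaces $k_1=\ell^2(\bbn)$ and $k_2=L^2(\mathbb P)$. Let $v_m$ be multiplication by $\exp(i\arctan y_m)$ on $k_2$, and let $p_m$ be the projection onto the $m$-th basis vector of $k_1$. Define
\[
R_X=\sum_m p_m\otimes v_m\in\clu(k_1\otimes k_2),\qquad \alpha^X=\alpha^{R_X}.
\]
Each $v_m$ depends continuously on $a_m$. By Proposition \ref{exists}, $X\mapsto\alpha^X$ is a Borel map into $\cle(P)$.

\begin{thm}\label{banach}
For separable real Banach spaces $X$ and $X'$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $X'$ are linearly isometric.
\item[(ii)] $\alpha^X$ and $\alpha^{X'}$ are conjugate.
\item[(iii)] $\alpha^X$ and $\alpha^{X'}$ are cocycle conjugate.
\end{enumerate}
\end{thm}

\noindent\textit{Proof.} Assume (i). By Theorem \ref{measure}, the laws $\mu$ of $(y_m)$ and $\mu'$ of $(y'_{\pi(m)})$ are equivalent for some $\pi$. By the second assertion of Lemma \ref{average}, composition with these sequences identifies $k_2$ with $L^2(\mu)$ and with $L^2(\mu')$ respectively. Multiplication by $(d\mu/d\mu')^{1/2}$ then gives a unitary $u_2$ on $k_2$ with
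\begin{equation}\label{perm}
u_2v_mu_2^*=v'_{\pi(m)}\quad\text{for all }m.
\end{equation}
If $u_1$ is the permutation unitary of $\pi$, then $u_1\otimes u_2$ conjugates $R_X$ to $R_{X'}$. Theorem \ref{classify} gives (ii), and (ii) implies (iii).

Assume (iii). Theorem \ref{classify} gives unitaries with $(u_1\otimes u_2)R_X=R_{X'}(u_1\otimes u_2)$. Comparing matrix entries, we find that $u_2v_mu_2^*=v_n'$ whenever the $(n,m)$ entry of $u_1$ is nonzero. The $v_m$ are distinct, because the $\zeta_m$ are independent of each other and of $z$. The same holds for the $v_n'$. So each row and each column of $u_1$ has exactly one nonzero entry, and \eqref{perm} holds for a permutation $\pi$.

Thus $u_2$ carries the joint spectral measure of the multiplication operators $(y_m)$ to that of $(y'_{\pi(m)})$. The null sets of these spectral measures are the null sets of the two laws. Hence the laws are equivalent, and Theorem \ref{measure} gives (i). \hfill$\Box$

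\begin{thm}\label{main}
Let $P$ be a cone of dimension $d\geq2$. Then cocycle conjugacy and conjugacy of $\en$-semigroups over $P$ are both complete. Every orbit relation is reduced to both by a single Borel map. The values of this map are pure type I semigroups whose restriction to each ray is conjugate to the CCR flow of infinite rank.
\end{thm}

\noindent\textit{Proof.} Conjugacy is an orbit relation, and cocycle conjugacy is Borel reducible to one by Proposition \ref{upper}. Theorems \ref{melleray} and \ref{banach} give the lower bound. The stated properties of $\alpha^X$ are Proposition \ref{ray} and Corollary \ref{typeI}. \hfill$\Box$

\begin{cor}
Let $P$ be a cone of dimension $d\geq2$.
\begin{enumerate}
\item[(i)] Cocycle conjugacy is a complete analytic subset of $\cle(P)\times\cle(P)$, and so is not Borel. It is not classifiable by countable structures.
\item[(ii)] There is no Borel assignment $R\mapsto V^R$ of isometric representations of $P$, for $R\in\clu(\ell^2\otimes\ell^2)$, such that the unitary equivalence class of $V^R$ is a complete cocycle conjugacy invariant of $\alpha^R$.
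\item[(iii)] For every cone $P'$, including $\bbr_+$, cocycle conjugacy over $P'$ is Borel reducible to cocycle conjugacy of the type I semigroups $\alpha^R$ over $P$.
\item[(iv)] The group $\clu(H)$ induces a complete orbit equivalence relation.
\end{enumerate}
\end{cor}

\noindent\textit{Proof.} Cocycle conjugacy is analytic by Proposition \ref{upper}. Isomorphism of countable graphs is a complete analytic orbit relation, and there are orbit relations which are not classifiable by countable structures (see \cite{Gao}). This gives (i).

Up to unitary equivalence, an isometric representation $V$ is determined by the countable family of unitaries $\exp(i\,\mathrm{Re}V_x)$ and $\exp(i\,\mathrm{Im}V_x)$, $x\in P\cap\mathbb Q^d$. Unitary equivalence of representations of a countable group, here a free group, is Borel \cite{HT}. An assignment as in (ii) would therefore make every orbit relation Borel, which is false.

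For (iii), combine Proposition \ref{upper} for $P'$ with Theorems \ref{melleray} and \ref{banach}. For (iv), use the action of $\clu(H)$ on $\cle(P)$ by conjugation. \hfill$\Box$

\end{document}
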